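\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sfv}{\mathsf v}
\newcommand{\ttE}{\mathtt E}
\newcommand{\ttJ}{\mathtt J}
\newcommand{\ttq}{\mathtt q}
\newcommand{\inj}{\hookrightarrow}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}

\begin{document}
\title[Rigidity by weighted Taylor expansion]
{Fubini-Griffiths-Harris rigidity by weighted Taylor expansion}
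\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A55, 53C24, 53C30, 14M17}

\begin{abstract}
The Landsberg--Robles bounds on the projective rigidity of rational
homogeneous varieties are derived directly from Taylor series, by one
differentiation and one computation with the Casimir operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

How many derivatives, taken at a general point, are needed to recognize a
projective variety? Five suffice for a plane conic (Monge), and three for a
smooth quadric of higher dimension (Fubini \cite{Fub}). Griffiths and Harris
\cite{GH} conjectured that two suffice for the Segre embedding of
$\bP^2\times\bP^2$, and Landsberg \cite{Lan} confirmed this. Building on work of
Se-ashi \cite{Se}, Hwang and Yamaguchi \cite{HY} treated compact Hermitian
symmetric spaces by reducing the question to a Lie algebra cohomology group,
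which Kostant's theorem \cite{Kos} computes.

Bounds for general $G/P$ are due to Landsberg and Robles, whose argument occupies
two papers. In \cite{LR1} they introduce filtered exterior differential systems,
and prove these rigid by way of Kostant's theorem. In \cite{LR2} they show that
graded agreement of Fubini forms produces an integral manifold of such a system.
Doubrov, Machida and Morimoto \cite{DMM} later gave another route to the first
half. They attach a normal Cartan connection to an osculating map of constant
symbol, and control its invariants by the same cohomology. To apply their result
one must still extract a filtered structure with the correct symbol from the
Fubini forms. For adjoint varieties, see also the recent work of Fu and Hwang
\cite{FH} on contact fundamental forms.

\subsection{Bypassing the differential systems}

We reprove the main theorem of \cite{LR2} (Theorem \ref{T:main} below) without
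differential systems, Cartan connections or cohomology. Write the model $Z$ and
the unknown variety $X$ as graphs in weighted coordinates, and let $h$ be the
leading term of their difference. Regard $h$ as a polynomial normal field along
$Z$, and let $M$ be the space of normal fields induced by $\fgl(V)$. There are
three steps.
\begin{itemize}
\item[$\circ$] Differentiation with respect to the base point gives
  $\fg_{-1}.h\subset M$.
\item[$\circ$] The Casimir operator then shows that $h\in M$.
\item[$\circ$] A change of frame therefore removes $h$, and we repeat.
\end{itemize}
The saving comes from keeping $h$ itself. The earlier proofs work with the cocycle
$\xi\mapsto\xi.h$, which they meet as a component of the Maurer-Cartan form, and
they need a filtered structure on $X$ and its structure equations to see that it
is closed. Here that step disappears. Moreover $h$ lies in a $\fg$--module, so the
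Casimir operator can be applied to it directly.

Several ideas are borrowed. The grading of the Fubini forms is from \cite{LR2}.
Removing weighted terms one degree at a time is the method of Chern and Moser
\cite{CM}. Lemma \ref{L:key} is a relative of Cartan's prolongation property for
fundamental forms. Lemma \ref{L:cas} is in substance the case of Kostant's
computation needed for $H^1$. Its short proof uses his norm inequality, and uses
the central character in the manner of Casselman and Osborne \cite{CO}.

\subsection{Rigidity of homogeneous varieties}

Forgetting the grading in Theorem \ref{T:main} gives the following statement. A
\emph{factor} of $G/P$ is the variety contributed by a simple factor of $G$.

\begin{theorem}[Corollary to Theorem \ref{T:main}] \label{T:intro}
Let $V$ be an irreducible module for a complex semi-simple group $G$, and let
$Z\simeq G/P$ be the closed orbit in $\bP V$. Write $\pi$, $\pi^*$ for the highest
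weights of $V$, $V^*$ and $\ttE$ for the grading element of $P$, and put
$\ttq=(\pi+\pi^*)(\ttE)$. Then $Z$ is rigid
\begin{itemize}
\item[(a)] at order $\ttq$, provided none of its factors is a projective space, a
  quadric or $A_r/P_{\{1,r\}}$;
\item[(b)] at order $\ttq+1$, provided none of its factors is $\bP^1$.
\end{itemize}
\end{theorem}

In both parts, \cite{LR2} excludes every factor $A_r/P_\ttJ$ with $1$ or $r$ in
$\ttJ$, so the hypotheses here are somewhat weaker. The shorter list of exceptions
is the one suggested by the cohomology computations of \cite{LR1,DMM}; the
contribution of this paper is the proof.

\section{Fubini forms}

Let $\dim V=n+1$, and let $X\subset\bP V$ be an irreducible variety of dimension
$m$. We sum over repeated indices in the ranges $1\le\alpha\le m$ and
$m<\mu,\nu\le n$.

\subsection{Fubini forms in coordinates}

Fix a basis $\sfv=(\sfv_0,\ldots,\sfv_n)$ of $V$, and identify $g\in\GL(V)$ with
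the frame $g\cdot\sfv$. The chart
\[
  (x,y)\ \mapsto\ [\,\sfv_0+x^\alpha\sfv_\alpha+y^\mu\sfv_\mu\,]
\]
is centered at $o=[\sfv_0]$. A frame $g$ is \emph{first-order adapted} to $X$ at
the smooth point $g\cdot o$ if, near $o$, the variety $g^{-1}X$ is a graph
$y=F(x)$ with $dF(0)=0$. The coefficients of the Fubini forms at $g$ are then
\begin{equation} \label{E:taylor}
  r^\mu_{\alpha_1\cdots\alpha_k}\ =\ (-1)^k\,
  \frac{\partial^kF^\mu}{\partial x^{\alpha_1}\cdots\partial x^{\alpha_k}}(0)\,;
\end{equation}
see \cite[\S3.1]{LR1}.

\subsection{Moving the base point}

For $A\in\fgl(V)$, let $D_A$ be the vector field on $\bP V$ with flow
$\exp(-\tau A)$. It is polynomial in $(x,y)$, and $A\mapsto D_A$ is a homomorphism
of Lie algebras. In any local coordinates $(x^\alpha,u^\mu)$ centered at $o$, write
\[
  D_A\ =\ a^\alpha_A(x,u)\,\frac{\partial}{\partial x^\alpha}
  \ +\ b^\mu_A(x,u)\,\frac{\partial}{\partial u^\mu}\,.
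\]
A \emph{frame field} is a holomorphic map $g:U\to\GL(V)$ with $g(t)\cdot o=t$,
defined on a nonempty open set $U$ of smooth points of $X$.

\begin{lemma} \label{L:var}
Suppose that each $g(t)^{-1}X$ is, near $o$, a graph $u=R_t(x)$. Given
$\eta\in T_tU$, set $A=g^{-1}dg(\eta)$. Then the derivative of $R$ with respect to
$t$ in the direction $\eta$ is
\begin{equation} \label{E:var}
  \partial_\eta R\ =\ b_A(x,R)\ -\ a^\alpha_A(x,R)\,
  \frac{\partial R}{\partial x^\alpha}\,.
\end{equation}
Moreover, $\eta\mapsto a_A(0)$ is an isomorphism $T_tU\to\bC^m$.
\end{lemma}

\begin{proof}
By the implicit function theorem $R$ is holomorphic in $(t,x)$. Fix $p\in X$ near
$t$. When $t$ moves with velocity $\eta$, the point $g(t)^{-1}p$ moves with
velocity $D_A$ and stays on the graph $u=R_t(x)$. Differentiating this equation
gives \eqref{E:var}. Differentiating $g(t)^{-1}t=o$ gives
$D_A(o)=-g(t)^{-1}_*\eta$. So $\eta\mapsto D_A(o)$ is an isomorphism onto the
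tangent space of the graph, which projects isomorphically to the $x$--space.
\end{proof}

\begin{remark*}
For $u=y$, the Taylor coefficients of \eqref{E:var} are the recursion by which the
Fubini forms are defined in \cite[\S2.1]{LR2}.
\end{remark*}

\subsection{On $G/P\inj\bP V$} \label{S:GP}

Let $V$ be an irreducible $G$--module with highest weight vector $\sfv_0$, and let
$Z=G\cdot o\simeq G/P$ have dimension $m$. Simple factors of $G$ that act
trivially are discarded, so $\fg\subset\fgl(V)$. Choose $\sfv$ first-order adapted
to $Z$.

\begin{definition}
The variety $X$ \emph{agrees with $Z$ to order $d$} if, on some bundle of
first-order adapted frames over its general points, the coefficients
\eqref{E:taylor} with $k\le d$ equal those of $Z$ at $\sfv$. If every such $X$ is
projectively equivalent to $Z$, then $Z$ is \emph{rigid at order $d$}.
\end{definition}

This says that the varieties $g^{-1}X$ have the same $d$--jet at $o$ as $Z$, so it
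does not depend on the choice of $G$ or $\sfv$.

Let $\fk\subset\fgl(V)$ be the Lie algebra of the stabilizer of $Z$. It contains
the scalars and acts irreducibly, so it is the sum of the scalars and a
semi-simple algebra containing $\fg$. As in \cite[\S4.1]{LR2}, we enlarge $G$ so
that
\begin{equation} \label{E:max}
  \fk\ =\ \fg\oplus\bC\,\mathrm{Id}\,,
\end{equation}
and then call $G$ \emph{maximal}. By \cite{Dem}, the only effect is to rewrite
factors $C_r/P_1$, $G_2/P_1$ and $B_r/P_r$ as $A_{2r-1}/P_1$, $B_3/P_1$ and
$D_{r+1}/P_{r+1}$.

\section{Graded agreement with $G/P\inj\bP V$}

\subsection{The grading element}

Let $\fh\subset\fg$ be a Cartan subalgebra, with simple roots $\gamma_j$ and
fundamental weights $\pi_j$, and let $\{E_j\}\subset\fh$ be dual to
$\{\gamma_j\}$. Write $\pi=\sum_{j\in\ttJ}p^j\pi_j$ with all $p^j>0$. The
\emph{grading element} is $\ttE=\sum_{j\in\ttJ}E_j$. The entries $\pi_i(E_j)$ of
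the inverse Cartan matrix are positive if $i$ and $j$ lie in the same simple
factor, and zero otherwise. Since $\ttJ$ meets every simple factor,
\begin{equation} \label{E:pos}
  \pi_i(\ttE)\ >\ 0\quad\text{for all } i\,.
\end{equation}

Subscripts on $\fg$ and $\fgl(V)$ denote $\ttE$--eigenspaces, and
$\fg_-=\bigoplus_{d<0}\fg_d$. Take the $\sfv_i$ to be eigenvectors of $\ttE$, with
$\sfv_1,\ldots,\sfv_m$ a basis of $\fg_-.\sfv_0\simeq\fg_-$, and denote the
eigenvalue of $\sfv_i$ by $\pi(\ttE)-w_i$. The $w_i$ are integers, and
\[
  1\le w_i\le\ttq\quad\text{for } i\ge1\,,\qquad
  \fgl(V)_d=0\quad\text{for } |d|>\ttq\,.
\]

Give $x^\alpha$ and $y^\mu$ the \emph{degrees} $w_\alpha$ and $w_\mu$. Then
$D_\ttE$ is the Euler field of this grading, so $D_A$ raises degrees by $d$ when
$A\in\fgl(V)_d$. Near $o$ the variety $Z$ is a graph $y=f(x)$. It is invariant
under the flow of $D_\ttE$, so $f^\mu$ is a homogeneous polynomial of degree
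$w_\mu$. From now on
\[
  u\ =\ y-f(x)\,.
\]
Thus $u^\mu$ has degree $w_\mu$, the $D_A$ are polynomial in $(x,u)$, and
$\{u=0\}$ is a dense open subset of $Z$.

\subsection{Graded Fubini forms}

\begin{definition}[{\cite[\S3.3]{LR2}}] \label{D:agree}
The variety $X$ \emph{agrees with $Z$ to graded-order $d$} if, on some bundle of
first-order adapted frames over its general points, the coefficients
\eqref{E:taylor} with $w_{\alpha_1}+\cdots+w_{\alpha_k}\le d$ equal those of $Z$ at
$\sfv$. If every such $X$ is projectively equivalent to $Z$, then $Z$ is
\emph{rigid at graded-order $d$}.
\end{definition}

As in the proof in \cite[\S4.2]{LR2}, this includes the coefficients that vanish
on $Z$ for reasons of degree. Otherwise graded-orders $\ttq$ and $\ttq+1$ would
impose the same condition.

We will use less than this. A vector of power series $R=(R^\mu(x))$ \emph{has
degree $k$} if every monomial of $R^\mu$ has degree $w_\mu+k$. We write $R=O(k)$
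if every monomial of $R^\mu$ has degree at least $w_\mu+k$.

\begin{definition}
The variety $X$ is \emph{$k$--close} to $Z$ along a frame field $g$ if each
$g(t)^{-1}X$ is, near $o$, a graph $u=R_t(x)$ with $R_t=O(k)$. The frames need not
be first-order adapted.
\end{definition}

Suppose that $X$ agrees with $Z$ to graded-order $\ttq+k-1$, and let $g$ be a
local section of the bundle. By \eqref{E:taylor}, all monomials of $R_t=F_t-f$
have degree at least $\ttq+k\ge w_\mu+k$. So $X$ is $k$--close to $Z$ along $g$.

\begin{theorem}[Landsberg--Robles] \label{T:main}
Let $Z\simeq G/P\subset\bP V$ be a homogeneously embedded rational homogeneous
variety, with $G$ maximal, and let $\ttq=(\pi+\pi^*)(\ttE)$. Then $Z$ is rigid
\begin{itemize}
\item[(a)] at graded-order $\ttq$, provided none of its factors is a projective
  space, a quadric or $A_r/P_{\{1,r\}}$;
\item[(b)] at graded-order $\ttq+1$, provided none of its factors is $\bP^1$.
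\end{itemize}
Indeed, $X$ is projectively equivalent to $Z$ as soon as it is $1$--close in case
{\rm(a)}, or $2$--close in case {\rm(b)}, along some frame field.
\end{theorem}

\noindent The proof occupies Section \ref{S:prf}.

Theorem \ref{T:intro} follows, for arbitrary $G$. Since $w_\alpha\ge1$, agreement
to order $d$ implies agreement to graded-order $d$. Passing to the maximal group
does not increase $\ttq$: on the three factors listed in \S\ref{S:GP}, with
highest weight $p\,\pi_j$, it changes the contribution to $\ttq$ from $2p$, $4p$,
$rp$ to $p$, $2p$, $\lfloor(r+1)/2\rfloor p$.

\begin{remark}
In \cite{LR2} the normalization \eqref{E:max} is made at the start of the proof
rather than in the statement. It belongs in the statement, because graded
agreement depends on $G$. Consider the quadric $B_3/P_3\subset\bP^7$, for which
$\ttq=3$. Its equation is $y=x_1x_4+x_2x_5+x_3x_6$, where $x_1,x_2,x_3$ have degree
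one and $x_4,x_5,x_6$ have degree two. Let $X$ be the cubic
\[
  y\ =\ x_1x_4+x_2x_5+x_3x_6+x_4^3\,.
\]
Move the origin to any point $x=c$ of $X$, absorb the linear terms into $y$, and
take $x_1+3c_4x_4$ as the new $x_1$. The equation is unchanged. So $X$ agrees with
the quadric to graded-order $5$, and (b) fails for this grading. We make no graded
claim for non-maximal $G$.
\end{remark}

\section{Proof of Theorem \ref{T:main}} \label{S:prf}

\subsection{Normal fields}

Let $\cN$ be the space of polynomial vector fields on the chart, modulo those
tangent to $\{u=0\}$. The class of
$a^\alpha\,\partial/\partial x^\alpha+b^\mu\,\partial/\partial u^\mu$ is recorded
by $b(x,0)$. So $\cN$ is the space of polynomial vectors $h=(h^\mu(x))$, and its
subspaces $\cN_k$ of degree $k$ are finite dimensional. For $\xi\in\fg$ the field
$D_\xi$ is tangent to $Z$, and bracketing with it makes $\cN$ a $\fg$--module:
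\begin{equation} \label{E:act}
  \xi.h\ =\ a^\alpha_\xi(x,0)\,\frac{\partial h}{\partial x^\alpha}
  \ -\ h^\nu\,\frac{\partial b_\xi}{\partial u^\nu}(x,0)\,.
\end{equation}
The algebra $\fh$ acts linearly and diagonalizably on the chart, hence
diagonalizably on $\cN$. The element $\ttE$ acts on $\cN_k$ by $k$.

Taking the class of $D_A$ defines a map of $\fg$--modules
\[
  \sigma:\fgl(V)\to\cN\,,\qquad \sigma(A)=b_A(x,0)\,,
\]
with kernel $\fk=\fg\oplus\bC\,\mathrm{Id}$. Let $M$ be its image. By Schur's
lemma, $M$ has no trivial summand. Finally, the choice of $\sfv$ ensures that
\begin{equation} \label{E:iso}
  \xi\mapsto a_\xi(0)\quad\text{is an isomorphism}\quad\fg_-\to\bC^m\,.
\end{equation}

\subsection{The leading term}

\begin{lemma}[Key observation] \label{L:key}
Let $X$ be $k$--close to $Z$ along $g$, with $k\ge1$, and let $h_t\in\cN_k$ be the
part of $R_t$ of degree $k$. Then $\fg_{-1}.h_t\subset M$.
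\end{lemma}

\begin{proof}
Fix $t$ and $0\ne\xi\in\fg_{-1}$. By Lemma \ref{L:var} we may choose $\eta$ so that
$A=g^{-1}dg(\eta)$ satisfies $a_A(0)=a_\xi(0)$. Write $A=\sum A_d$ with
$A_d\in\fgl(V)_d$. Only $A_{-w_\alpha}$ contributes to $a_A^\alpha(0)$, so
\begin{equation} \label{E:a0}
  a_{A_{-1}}(0)=a_\xi(0)\ne0\,,\qquad a_{A_d}(0)=0\quad\text{for } d\ne-1\,.
\end{equation}
Let $c\le-1$ be the least degree with $A_c\ne0$.

The left side of \eqref{E:var} is $O(k)$, because $R_t=O(k)$ for every $t$. On the
right side, the terms free of $R$ add up to $\sigma(A)$. A term that comes from
$A_d$ and contains $\ell$ factors of the form $R^\nu$ or
$\partial R^\nu/\partial x^\alpha$ is $O(d+\ell k)$.

In degree $c$, therefore, \eqref{E:var} reads $\sigma(A_c)=0$. Hence
$A_c\in\fg_c$, and \eqref{E:iso} and \eqref{E:a0} force $c=-1$ and $A_{-1}=\xi$.

Now take degree $k-1$. The only contributions are $\sigma(A_{k-1})$ and the terms
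that come from $A_{-1}=\xi$ and are linear in $h_t$. By \eqref{E:act} the latter
add up to $-\xi.h_t$. Thus $\xi.h_t=\sigma(A_{k-1})\in M$.
\end{proof}

\subsection{The Casimir operator}

Let $\rho=\sum\pi_i$, and normalize the Casimir operator $\Omega$ by adding the
constant $|\rho|^2$. Then, in any $\fg$--module, $\Omega$ acts by
$|\kappa+\rho|^2$ on a vector of weight $-\kappa$ that is killed by the negative
simple root vectors $e_{-j}$.

\begin{lemma} \label{L:cas}
Let $k\ge1$, and suppose that some $h\in\cN_k\setminus M$ satisfies
$\fg_{-1}.h\subset M$. Then there are $j\in\ttJ$ and an irreducible summand of
$M$, of lowest weight $-\lambda=-\sum\lambda_i\pi_i$, such that
\begin{equation} \label{E:k}
  k\ =\ 1+\lambda_j-\lambda(\ttE)\,.
\end{equation}
\end{lemma}

\begin{proof}
The space $S=\{h\in\cN_k\mid\fg_{-1}.h\subset M\}$ is a finite dimensional
$\fg_0$--module. Choose a weight vector $h\in S\setminus M$ whose weight $-\kappa$
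is minimal. Then $e_{-j}.h\in M$ for every $j$: by the definition of $S$ if
$j\in\ttJ$, and by minimality if $j\notin\ttJ$. Hence
$\Omega h\equiv|\kappa+\rho|^2h$ modulo $M$.

Replace $h$ by $\prod(\Omega-c)\,h$, where $c$ runs over the eigenvalues of
$\Omega$ on $M$ other than $|\kappa+\rho|^2$. The new $h$ has the same weight and
is still not in $M$. Each $e_{-j}.h$ now lies in the
$|\kappa+\rho|^2$--eigenspace of $\Omega$ on $M$.

These vectors do not all vanish. Indeed $h(0)=0$, since $k\ge1$. Let $h'$ be the
lowest part of $h$ in the ordinary grading by polynomial order, say of order
$\ell\ge1$. By \eqref{E:act}, the part of $\xi.h$ of order $\ell-1$ is
$a^\alpha_\xi(0)\,\partial h'/\partial x^\alpha$. By \eqref{E:iso} this is nonzero
for some $\xi\in\fg_-$. As $\fg_-$ lies in the algebra generated by the $e_{-j}$,
some $e_{-j}.h$ is nonzero.

So $-\kappa-\gamma_j$ is a weight of an irreducible summand of $M$ whose lowest
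weight $-\lambda$ satisfies $|\lambda+\rho|=|\kappa+\rho|$. The dual summand has
highest weight $\lambda$, and among its weights is
$\kappa'=s_j(\kappa+\gamma_j)$, where $s_j$ is the simple reflection. Since
$s_j\rho=\rho-\gamma_j$, we have $\kappa'+\rho=s_j(\kappa+\rho)$. Therefore
\[
  0\ =\ |\lambda+\rho|^2-|\kappa'+\rho|^2
  \ =\ \big(|\lambda|^2-|\kappa'|^2\big)+2(\lambda-\kappa',\rho)\,.
\]
Both terms on the right are nonnegative, and the second vanishes only if
$\kappa'=\lambda$. Thus $\kappa=\lambda-(\lambda_j+1)\gamma_j$, and
\[
  k\ =\ -\kappa(\ttE)\ =\ (\lambda_j+1)\,\gamma_j(\ttE)-\lambda(\ttE)\,.
\]
As $k>0$ and $\lambda(\ttE)\ge0$, we must have $j\in\ttJ$, and this is
\eqref{E:k}.
\end{proof}

\begin{corollary} \label{C:M}
Let $k\ge1$ in case {\rm(a)} of Theorem \ref{T:main}, and $k\ge2$ in case
{\rm(b)}. If $h\in\cN_k$ and $\fg_{-1}.h\subset M$, then $h\in M$.
\end{corollary}

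\begin{proof}
To rule out \eqref{E:k} we need $\lambda(\ttE)>\lambda_j$ in case (a), and
$\lambda(\ttE)\ge\lambda_j$ in case (b). Since $\lambda$ is dominant and nonzero,
\eqref{E:pos} shows that $\pi_j(\ttE)>1$, respectively $\pi_j(\ttE)\ge1$, is
enough.

Let $\ttJ'$ be the part of $\ttJ$ in the simple factor containing $j$. Then
$\pi_j(\ttE)\ge\pi_j(E_j)$, strictly unless $\ttJ'=\{j\}$. The values
$\pi_j(E_j)$ are as follows \cite[\S13.2]{Hum}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
  A_r & B_r\,,\ C_r & D_r & \text{exceptional}\\ \hline
  j(r+1-j)/(r+1) & j\quad(j<r) & j\quad(j\le r-2) & \ge4/3\\
   & r/2\quad(j=r) & r/4\quad(j\ge r-1) &
\end{array}
\]
Suppose that $j$ is not an end node of $A_r$. Then $\pi_j(E_j)\ge1$, and equality
holds only for $A_3/P_2$, $B_r/P_1$, $C_r/P_1$, $D_r/P_1$, $B_2/P_2$, $C_2/P_2$,
$D_4/P_3$ and $D_4/P_4$. These are all quadrics or projective spaces, so we are
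done.

For an end node of $A_r$, say $j=1$, we have
$\pi_1(\ttE)=\sum_{i\in\ttJ'}(r+1-i)/(r+1)$. This exceeds $1$ unless $\ttJ'$ is
$\{1\}$ or $\{1,r\}$. Both are excluded in (a), so assume (b); then $r\ge2$. If
$\ttJ'=\{1,r\}$, the sum equals $1$. If $\ttJ'=\{1\}$, the factor acts on
$\fgl(V)$ through copies of $\Sym^p\bC^{r+1}\otimes(\Sym^p\bC^{r+1})^*$, whose
highest weights are multiples of $\pi_1+\pi_r$. Hence
$\lambda(\ttE)\ge\lambda_1(\pi_1+\pi_r)(E_1)=\lambda_1$.
\end{proof}

\begin{example*}[Quadrics]
For a quadric hypersurface, $M$ is irreducible with $\lambda=2\pi$. In dimension
at least two, \eqref{E:k} gives $k=1$, the degree of Fubini's cubic form. For the
conic it gives $k=1+4-2=3$, the degree of Monge's fifth-order invariant.
\end{example*}

\subsection{Removing the leading term}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $X$ be $k$--close to $Z$ along $g:U\to\GL(V)$, with $k\ge1$ in case (a) and
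$k\ge2$ in case (b). By Lemma \ref{L:key} and Corollary \ref{C:M}, each $h_t$ lies
in $M\cap\cN_k=\sigma(\fgl(V)_k)$. A linear right inverse of $\sigma$ on this
space provides a holomorphic map $B:U\to\fgl(V)_k$ with $\sigma(B(t))=-h_t$. Since
$B(t)$ kills $\sfv_0$, the map $\tilde g=g\exp B$ is again a frame field.

Near $o$, the variety $\tilde g(t)^{-1}X$ is the image of the graph $u=R_t(x)$
under the time-one flow of $D_B$. This flow acts on the coordinate functions by
$\exp D_B$, and $D_B$ raises degrees by $k\ge1$. So it carries $(x,R_t(x))$ to the
point $(\tilde x,\tilde u)$ with
\begin{align*}
  \tilde x^\alpha\ &=\ x^\alpha+(\text{terms of degree}>w_\alpha)\,,\\
  \tilde u\ &=\ h_t+\sigma(B(t))+O(k+1)\ =\ O(k+1)\,.
\end{align*}
The substitution $x\mapsto\tilde x$ has unipotent Jacobian at $0$, and it leaves
the part of lowest degree of every power series unchanged. Hence $\tilde u$ is a
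holomorphic function of $\tilde x$, and as such it is still $O(k+1)$. That is, $X$
is $(k+1)$--close to $Z$ along $\tilde g$.

Repeat this step. Once $k>\ttq$ we have $\fgl(V)_k=0$, so $B=0$ and the frame field
stops changing. Along the final frame field $g$ we have $R_t=O(k)$ for every $k$,
so $R_t=0$. Thus $g(t)^{-1}X$ and $Z$ coincide near $o$. Both are irreducible, so
$X=g(t)Z$.
\end{proof}

\end{document}
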